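# Sampling Non-Gaussian Regression Models and Random Fields with Polylogarithmically Many Least-Squares Solves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression posteriors and Markov random fields are products of many factors, each depending on a few linear combinations of the unknowns. With Gaussian factors, a draw costs one least-squares solve, and on graphs this takes nearly linear work and polylogarithmic depth. With other factors, exact Gaussian augmentations are available for particular likelihoods, and general-purpose samplers provably need more than polylogarithmically many gradients. We propose the tangent mixture sampler, a two-block Gibbs sampler for arbitrary factors whose logarithms have bounded Hessians. An explicit identity writes each factor as a mixture of the Gaussian kernels tangent to it, so every iteration is one randomly weighted least-squares solve. For $m$ factors of dimension $k$ and log-Sobolev constant $\kappa$, the chain reaches total variation error $\varepsilon$ in $O\{\kappa k\log^2(mk\kappa R/\varepsilon)\}$ iterations, where $R$ bounds the initial relative entropy. Neither convexity nor a warm start is needed. Consequently, uniformly convex gradient fields on every weighted graph can be sampled with work $\widetilde O(\kappa m)$ and depth $\widetilde O(\kappa)$. For this class of models, the question of Cheng, Cheng, Liu, Peng, and Teng on scalable parallel sampling reduces to its Gaussian case.

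## 1. Introduction

A generalized linear model has one likelihood factor per observation, and a random field on a graph has one factor per edge. A central computational question is how much more it costs to sample such a model than to solve a linear system with the same design. Cheng et al. (2014) asked which Markov random fields can be sampled with nearly linear total work in polylogarithmic parallel time. They showed that Gaussian fields with diagonally dominant precision matrices can. Their argument factors the precision matrix and does not apply to non-Gaussian fields.

General-purpose samplers do not close this gap. In dimension $n$, the high-accuracy sampler of Chen et al. (2026) uses $\widetilde O(\kappa n^{1/5})$ gradients under a log-Sobolev inequality. For condition number $2$ and constant accuracy, $n^{o(1)}$ queries suffice if computation between queries is unrestricted (OpenAI, 2026), but $\exp\{\Omega(\log^{1/3}n)\}$ are necessary (Zhou and Suzuki, 2026). Parallel Langevin methods reach polylogarithmic depth by evaluating polynomially many gradients at once (Anari et al., 2024). Coordinate Gibbs sampling has a dimension-free rate per sweep (Ascolani et al., 2024), but that rate depends on conditioning relative to the diagonal, which is polynomially bad even on a path.

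Data augmentation uses the factor structure by introducing latent variables that make the model conditionally Gaussian. Exact constructions are known for probit and logistic regression (Albert and Chib, 1993; Polson et al., 2013), for variance and variance-mean mixtures (Polson and Scott, 2013; Galy-Fajou et al., 2020), and for special gradient potentials (Biskup and Kotecký, 2007). Other likelihoods have been approximated by finite mixtures (Frühwirth-Schnatter and Wagner, 2006). Mixing bounds have likewise been obtained one model at a time (Lee and Zhang, 2024; Ascolani and Zanella, 2025).

We know of no published sampler that handles arbitrary smooth factors with polylogarithmically many linear solves. The obstacle is that a Gaussian location mixture with a single variance is real analytic. A rough factor therefore needs components of arbitrarily small variance, and these hold the chain almost still. The mixture must be exact while using its narrow components rarely.

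We propose the tangent mixture sampler, whose latent variables are a point of tangency and a variance for each factor. They absorb all the non-Gaussian variation, so the remaining update is conjugate. Their mixing weights have a closed form (Proposition 1), and their conditional law changes slowly with the linear predictor (Proposition 2). A general inequality converts this regularity into entropy contraction (Proposition 3). The resulting iteration count is polylogarithmic in the size of the model (Theorem 1). On graphs, this gives nearly linear work and polylogarithmic depth whenever $\kappa$ is polylogarithmic (Theorem 2).

Section 2 defines the model and the mixture, and Section 3 describes the sampler. Section 4 gives its convergence rate. Section 5 treats random fields on graphs, and Section 6 discusses the scope of the results. All proofs are in Appendix A.

## 2. The Model

### 2.1 Notation

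Write $|v|$ for the Euclidean norm and $\|v\|_G=(v^\top Gv)^{1/2}$. Let $\mathrm{KL}(\mu\|\pi)$ be relative entropy and $\mathrm{TV}(\mu,\pi)=\sup_B|\mu(B)-\pi(B)|$. The density of $\mathcal N(\eta,vI_k)$ at $z$ is $\phi(z;\eta,v)$. Logarithms are natural. In work and depth bounds, we count the following at unit cost: arithmetic operations, elementary functions, uniform and normal variates, and evaluations of one potential and its first two derivatives.

### 2.2 Model specification

The target is a probability density $\pi\propto e^{-U}$ on $\mathbb R^n$, where

$$
U(x)=\tfrac12x^\top Qx-h^\top x+\sum_{i=1}^mV_i(A_ix),\qquad -I_k\preceq\nabla^2V_i\preceq I_k. \tag{1}
$$

Here $Q\succeq0$, $A_i\in\mathbb R^{k\times n}$, and $V_i\in C^2(\mathbb R^k)$. Any finite bound on a Hessian can be made equal to one by rescaling $A_i$. Logistic, probit, multinomial logit, and Student-$t$ likelihoods have this form. We assume that

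$$
G=Q+\sum_{i=1}^mA_i^\top A_i
$$

is positive definite. Note that $-G\preceq\nabla^2U\preceq G$.

We measure conditioning relative to $G$. Say that $\pi$ satisfies $\mathrm{LSI}(\kappa)$ if, for every probability measure $\mu$ with a positive $C^1$ density,

$$
\mathrm{KL}(\mu\|\pi)\le\frac\kappa2\int\Bigl\|\nabla\log\frac{d\mu}{d\pi}\Bigr\|_{G^{-1}}^2\,d\mu. \tag{2}
$$

This holds whenever $\nabla^2U\succeq G/\kappa$ (Bakry and Émery, 1985). In particular, it holds for every design if $\nabla^2V_i\succeq I_k/\kappa$ for all $i$ and $\kappa\ge1$. Condition (2) also allows targets that are not log-concave.

### 2.3 The tangent mixture

Consider one potential $V$ as in (1). Put $T=1/(2k)$, and let $\rho$ be the measure on $(0,T]$ with an atom of mass one at $T$ and density $k$ on $(0,T)$. Its total mass is $3/2$. The quadratic tangent to $V$ at $z$ with curvature $1/t$ is

$$
\psi(\eta;z,t)=V(z)+\nabla V(z)^\top(\eta-z)+\frac{|\eta-z|^2}{2t}.
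$$

With $H=\nabla^2V(z)$, define the weights

$$
w(z,t)=\begin{cases}\det(I-tH)\Bigl[1+\dfrac1{2k}\operatorname{tr}\{H(I-tH)^{-1}\}\Bigr],&0<t<T,\\[4pt]\det(I-TH),&t=T.\end{cases}
$$

**Proposition 1 (Exact tangent mixture).** *The weights $w$ are positive, and for every $\eta\in\mathbb R^k$,*

$$
e^{-V(\eta)}=\iint(2\pi t)^{-k/2}e^{-kt}w(z,t)\,e^{-\psi(\eta;z,t)}\,dz\,\rho(dt). \tag{3}
$$

*Let $q_\eta(z,t)$ be $e^{V(\eta)}$ times the integrand. Then $q_\eta$ is a probability density with respect to $dz\,\rho(dt)$, and*

$$
\frac19\,\phi\Bigl(z;\eta,\frac t{1+t}\Bigr)\le q_\eta(z,t)\le3\,\phi\Bigl(z;\eta,\frac t{1-t}\Bigr). \tag{4}
$$

Positive expansions in kernels of varying width are classical; see Bonsall and Walsh (1989) for the Poisson kernel. What we need from (3) is its explicit form and the bounds (4).

### 2.4 Augmented likelihood

Given $x$, let the pairs $(z_i,t_i)$ be independent with densities $q^{(i)}_{A_ix}$, where $q^{(i)}$ is built from $V_i$. In the joint density, the factor $e^{V_i(A_ix)}$ in $q^{(i)}_{A_ix}$ cancels the $i$th factor of $\pi$. The remaining dependence on $x$ is quadratic, so $x\mid(z,t)\sim\mathcal N(\Omega^{-1}b,\Omega^{-1})$ with

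$$
\Omega=Q+\sum_{i=1}^m\frac{A_i^\top A_i}{t_i},\qquad b=h+\sum_{i=1}^mA_i^\top\Bigl\{\frac{z_i}{t_i}-\nabla V_i(z_i)\Bigr\}. \tag{5}
$$

The marginal law of $x$ is exactly $\pi$.

## 3. Posterior Computation

### 3.1 Latent updates

The upper bound in (4) gives a rejection sampler for $q_\eta$. Propose $t=T$ with probability $2/3$, and otherwise take $t$ uniform on $(0,T)$. Propose $z\sim\mathcal N\{\eta,t(1-t)^{-1}I_k\}$, and accept with probability

$$
\frac{q_\eta(z,t)}{3\phi\{z;\eta,t/(1-t)\}}. \tag{6}
$$

Each trial succeeds with probability exactly $2/9$, whatever $V$ and $\eta$ are. The $m$ updates can run in parallel.

### 3.2 Gaussian update

For independent standard normal vectors $\xi_0,\dots,\xi_m$, the solution of

$$
\Omega x=b+Q^{1/2}\xi_0+\sum_{i=1}^mt_i^{-1/2}A_i^\top\xi_i \tag{7}
$$

has law $\mathcal N(\Omega^{-1}b,\Omega^{-1})$. This is the perturbation method of Papandreou and Yuille (2010). Equation (7) is the normal equation of a penalized least-squares problem with the original design and weights $1/t_i$.

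### 3.3 The sampler

> **Algorithm 1. One iteration of the tangent mixture sampler**
>
> 1. **Latent variables.** For $i=1,\dots,m$, draw $(z_i,t_i)\sim q^{(i)}_{A_ix}$ using (6).
> 2. **Coefficients.** Form $\Omega$ and $b$ in (5), and replace $x$ by the solution of (7).

Let $P$ be the transition kernel of $x$. Both steps draw from full conditionals, so $P$ is reversible with respect to $\pi$.

## 4. Convergence Rate

### 4.1 Regularity of the latent variables

Components with very small $t$ are rare, but they reveal $\eta$ almost exactly. We separate them in the analysis only. For $\sigma\in(0,1)$, let $q^\sigma_\eta$ be the law obtained from $q_\eta$ by replacing $(z,t)$ with a single symbol $\dagger$ when $t<\sigma T$.

**Proposition 2 (Regularity of the latent law).** *For all $\eta,\eta'\in\mathbb R^k$:*

1. $q_\eta^\sigma(\dagger)\le3\sigma/2$;
2. $\mathrm{TV}(q_\eta,q_{\eta'})\le10\sqrt k\,|\eta-\eta'|$;
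3. $\mathrm{KL}(q^\sigma_\eta\|q^\sigma_{\eta'})\le2k\log(e/\sigma)\,|\eta-\eta'|^2+54\sigma$.

Part (3) is quadratic in $\eta-\eta'$, up to a small remainder. Summing it over the factors therefore produces $\|x-x'\|_G^2$, with no power of $m$ in front.

### 4.2 Entropy contraction

The next result applies to any augmentation with this regularity.

**Proposition 3 (Entropy contraction).** *Let $\pi\propto e^{-U}$ satisfy $\mathrm{LSI}(\kappa)$, with $U\in C^2$ and $\nabla^2U\succeq-G$. Let $K$ be a Markov kernel from $\mathbb R^n$ to a standard Borel space. Suppose that, for some $\beta>0$ and $\gamma\ge0$,*

$$
\mathrm{KL}(K_x\|K_{x'})\le\tfrac\beta2\|x-x'\|_G^2+\gamma\qquad\text{for all }x,x'.
$$

*Then, for every probability measure $\mu$,*

$$
\mathrm{KL}(\mu K\|\pi K)\le\Bigl\{1-\frac1{2+2\kappa(2\beta+1)}\Bigr\}\mathrm{KL}(\mu\|\pi)+\gamma.
$$

The proof splits the entropy along an auxiliary Gaussian observation of $x$. This device comes from the proximal sampler (Lee et al., 2021; Chen et al., 2022) and from stochastic localization (Chen and Eldan, 2022). Here the observation appears only in the proof.

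### 4.3 Mixing time

**Theorem 1 (Mixing from a cold start).** *Let $\pi$ be given by (1) and satisfy $\mathrm{LSI}(\kappa)$ with $\kappa\ge1$. Let $0<\varepsilon\le1/2$, and suppose that $\mathrm{KL}(\mu_0\|\pi)\le R$ with $R\ge1$. Put $a=mk\kappa R/\varepsilon$. Then*

$$
\mathrm{TV}(\mu_0P^N,\pi)\le\varepsilon\qquad\text{for all }N\ge N_*=\lceil2000\,\kappa k\log^2a\rceil.
$$

*For any point $x^\circ$, the start $\mu_0=\mathcal N(x^\circ,G^{-1})$ is admissible with $R=\kappa\{4n+\|\nabla U(x^\circ)\|_{G^{-1}}^2\}$.*

The constant has not been optimized. The bound does not depend on the modulus of continuity of the Hessians. For fixed $k$ and $\kappa$, it replaces the $n^{1/5}$ or $n^{o(1)}$ gradient evaluations of general-purpose samplers by $O(\log^2a)$ solves. It does not conflict with the lower bound of Zhou and Suzuki (2026), whose oracle does not expose individual factors.

**Corollary 1 (Reduction to the Gaussian case).** *Fix $k$, and use the Gaussian start of Theorem 1. Consider all Gaussians $\mathcal N(\Omega^{-1}b,\Omega^{-1})$ with*

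$$
\Omega=Q+\sum_i\omega_iA_i^\top A_i,\qquad1\le\omega_i\le2ka^{22}.
$$

*Suppose that each can be sampled to total variation $\varepsilon/(4N_*+4)$ with work $\mathcal W$ and depth $\mathcal D$. Then $\pi$ can be sampled to total variation $2\varepsilon$ with work $\widetilde O\{\kappa(\mathcal W+\mathcal S)\}$ and depth $\widetilde O\{\kappa(\mathcal D+1)\}$. Here $\mathcal S$ is $m+n$ plus the number of nonzero entries of the $A_i$, and $\widetilde O$ hides powers of $\log a$.*

Conversely, each of these Gaussians has the form (1), with rescaled $A_i$, quadratic $V_i$, and $\kappa=1$. Take any family of designs that is closed under rescaling of the factors. Up to logarithmic factors, its well-conditioned smooth models can then be sampled with the same work and depth as its Gaussian models.

## 5. Random Fields on Graphs

Let a connected graph have vertices $0,1,\dots,p$ and $m$ arbitrarily oriented edges. Fix $x_0=0$, and let $x_v\in\mathbb R^k$ for $v\ge1$, so that $n=kp$. Consider

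$$
\pi(x)\propto\exp\Bigl\{-\sum_{e=(u,v)}\varphi_e(x_u-x_v)\Bigr\},\qquad-c_eI_k\preceq\nabla^2\varphi_e\preceq c_eI_k, \tag{8}
$$

with $\varphi_e\in C^2$. Single-site potentials are edges to vertex $0$.

This is model (1) with $Q=0$, $h=0$, $A_ex=\sqrt{c_e}(x_u-x_v)$, and $V_e(\eta)=\varphi_e(\eta/\sqrt{c_e})$. We have $G=L\otimes I_k$, where $L$ is the Laplacian with weights $c_e$ and with row and column $0$ removed. The matrix $\Omega$ has the same form, with weights $c_e/t_e$.

**Theorem 2 (Parallel sampling on every graph).** *Fix $k$, and let $0<\varepsilon\le1/2$. Suppose that $1\le c_e\le\Lambda$ and $|\nabla\varphi_e(0)|\le\Lambda$ for all $e$. Suppose also that (8) satisfies $\mathrm{LSI}(\kappa)$ for a given $\kappa\ge1$, as it does when $\nabla^2\varphi_e\succeq(c_e/\kappa)I_k$ for all $e$. Then a sample within total variation $\varepsilon$ of $\pi$ can be generated with*

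$$
\text{work }\ \kappa m\operatorname{polylog}(m\kappa\Lambda/\varepsilon)\qquad\text{and depth }\ \kappa\operatorname{polylog}(m\kappa\Lambda/\varepsilon).
$$

No bound on the degrees, diameter, or expansion of the graph is required. The theorem covers uniformly convex Ginzburg–Landau fields in every dimension, with arbitrary boundary values absorbed into edges to vertex $0$. It also accounts for the error of approximate linear solves.

## 6. Discussion

For models with low-dimensional factors of bounded curvature, non-Gaussianity costs a factor $\widetilde O(\kappa)$ in both work and depth. This answers the question of Cheng et al. (2014) affirmatively for well-conditioned pairwise-difference fields on all graphs. For other designs, it reduces the question to the Gaussian case. It does not characterize all Markov random fields, and it says nothing about discrete ones.

Some growth condition on the potentials is needed for an identity like (3). A positive mixture of Gaussian kernels cannot decay faster than every Gaussian, which excludes hard constraints and the Poisson likelihood with a log link. Gu et al. (2026) treat polytopes with a non-Gaussian augmentation. Our dependence on $\kappa$ is linear, and we have not determined whether $\sqrt\kappa\operatorname{polylog}$ solves suffice for strongly convex targets. Variance components are held fixed throughout, and the sampler has not been evaluated numerically.

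## Appendix A. Proofs

### A.1 Published results used

Let $W_G$ be the quadratic Wasserstein distance for $\|\cdot\|_G$. The first two results are usually stated for $G=I$; the general form follows by a linear change of variables.

**(F1)** If $\nu\propto e^{-Y}$ with $Y\in C^2$ satisfies $\mathrm{LSI}(\kappa)$, then $W_G^2(\mu,\nu)\le2\kappa\,\mathrm{KL}(\mu\|\nu)$ for all $\mu$ (Otto and Villani, 2000). If $\nabla^2Y\succeq\alpha G$ with $\alpha>0$, then $\nu$ satisfies $\mathrm{LSI}(1/\alpha)$ (Bakry and Émery, 1985).

**(F2)** If $\pi$ satisfies $\mathrm{LSI}(\kappa)$ and $g_s=\mathcal N(0,sG^{-1})$, then

$$
\mathrm{KL}(\mu*g_s\|\pi*g_s)\le\frac\kappa{\kappa+s}\,\mathrm{KL}(\mu\|\pi).
$$

This is the forward step in the proof of the log-Sobolev theorem of Chen et al. (2022); see also Klartag and Ordentlich (2024).

**(F3)** Let $M$ be a positive definite, symmetric, diagonally dominant matrix with nonpositive off-diagonal entries, $O(m)$ nonzero entries, and condition number at most $\chi$. With probability at least $1/2$, the algorithm of Peng and Spielman (2014, Theorem 1.2) returns $\widehat x$ with $\|\widehat x-M^{-1}r\|_M\le\theta\|M^{-1}r\|_M$. Its work is $m\operatorname{polylog}(m\chi/\theta)$, and its depth is $\operatorname{polylog}(m\chi/\theta)$.

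We also use Pinsker's inequality and the chain rule, joint convexity, and data processing inequality for relative entropy.

### A.2 The tangent mixture

*Proof of Proposition 1.*

**Bounds.** Let $0<t\le T$. The eigenvalues of $H$ lie in $[-1,1]$, so

$$
\tfrac12\le(1-t)^k\le\det(I-tH)\le(1+t)^k\le e^{kt}.
$$

The eigenvalues of $H(I-tH)^{-1}$ lie in $[-1,2]$. The bracket in the definition of $w$ therefore lies in $[1/2,2]$, and

$$
\tfrac14e^{-1/2}\le e^{-kt}w(z,t)\le2.
$$

Put $B=V(\eta)-V(z)-\nabla V(z)^\top(\eta-z)$. Taylor's theorem gives $|B|\le|\eta-z|^2/2$, and

$$
q_\eta(z,t)=(2\pi t)^{-k/2}e^{-kt}w(z,t)\exp\Bigl\{B-\frac{|\eta-z|^2}{2t}\Bigr\}. \tag{A.1}
$$

The bounds (4) follow, because $2(1-t)^{-k/2}\le2\sqrt2<3$ and $\tfrac14e^{-1/2}(1+t)^{-k/2}\ge\tfrac14e^{-3/4}>1/9$.

**The identity for smooth $V$.** Suppose first that $V\in C^\infty$, and fix $\eta$. Write

$$
f_t(z)=(2\pi t)^{-k/2}e^{-\psi(\eta;z,t)},\qquad J_t(z)=I-t\nabla^2V(z),\qquad d_t=\det J_t.
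$$

The bound on $B$ gives $f_t$ Gaussian decay in $z$, locally uniformly in $t\in(0,T]$. Both $d_t$ and $\partial_td_t$ are bounded. We may therefore differentiate under the integral below. Direct calculation gives

$$
\nabla_zf_t=\frac{f_t}t\,J_t(\eta-z),\qquad
\partial_tf_t=f_t\Bigl(\frac{|\eta-z|^2}{2t^2}-\frac k{2t}\Bigr),\qquad
\partial_td_t=-d_t\operatorname{tr}(HJ_t^{-1}).
$$

The symmetric matrix $C_t=d_tJ_t^{-1}$ is the cofactor matrix of the Jacobian of $z\mapsto z-t\nabla V(z)$. By the Piola identity, its rows are divergence-free. Since $J_t^{-1}=I+tHJ_t^{-1}$, we also have $\operatorname{tr}C_t=kd_t-t\,\partial_td_t$. Hence

$$
\operatorname{div}_z\{f_tC_t(\eta-z)\}
=f_td_t\frac{|\eta-z|^2}t-f_t\operatorname{tr}C_t
=2t\,d_t\,\partial_tf_t+t\,f_t\,\partial_td_t.
$$

The vector field has Gaussian decay and integrable divergence, so its divergence integrates to zero. Thus

$$
\int d_t\,\partial_tf_t\,dz=-\tfrac12\int f_t\,\partial_td_t\,dz.
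$$

For $F(t)=e^{-kt}\int f_td_t\,dz$ and $0<t<T$, it follows that

$$
F'(t)=e^{-kt}\int f_t\bigl(\tfrac12\partial_td_t-kd_t\bigr)\,dz=-ke^{-kt}\int f_t(z)\,w(z,t)\,dz.
$$

Substituting $z=\eta+\sqrt t\,u$ and applying dominated convergence gives $F(0+)=e^{-V(\eta)}$. The equation $F(0+)=F(T)-\int_0^TF'(t)\,dt$ is now exactly (3).

**The identity for $V\in C^2$.** Convolve $V$ with smooth probability densities whose supports shrink to the origin. The Hessian bounds are preserved, and the potential and its first two derivatives converge pointwise. The corresponding densities converge pointwise to $q_\eta$ and are dominated by the upper bound in (4). Hence $q_\eta$ integrates to one, which is (3). ∎

### A.3 Regularity of the latent law

*Proof of Proposition 2.* Put $t_0=\sigma T$, so that $kt_0=\sigma/2$. By (4), $\int q_\eta(z,t)\,dz\in[1/9,3]$ for every $t$. Therefore

$$
kt_0/9\le q_\eta^\sigma(\dagger)\le3kt_0, \tag{A.2}
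$$

which proves part (1).

From (A.1), the score and its derivative are

$$
S_\eta=\nabla_\eta\log q_\eta=\nabla V(\eta)-\nabla V(z)-\frac{\eta-z}t,\qquad
\nabla_\eta^2\log q_\eta=\nabla^2V(\eta)-\frac It.
$$

For a unit vector $u$, we have $|u^\top S_\eta|\le|\eta-z|+|u^\top(\eta-z)|/t$. Use (4), together with $t/(1-t)\le2t$ and $t\sqrt k\le1/2$, to obtain

$$
\int|u^\top S_\eta|\,q_\eta\,dz\le3\bigl(\sqrt{2kt}+\sqrt{2/t}\bigr)\le7t^{-1/2}. \tag{A.3}
$$

Since $\int t^{-1/2}\rho(dt)=2\sqrt{2k}$, the $L^1$ norm of $u^\top\nabla_\eta q_\eta$ is at most $20\sqrt k$. Integrating along the segment from $\eta$ to $\eta'$ proves part (2).

The function $\eta\mapsto\iint u^\top S_\eta\,q_\eta\,dz\,\rho(dt)$ is continuous, by (4), (A.3), and dominated convergence. Its integral along every segment in direction $u$ vanishes, because each $q_\eta$ has mass one. The score therefore has mean zero.

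Let $v=\eta'-\eta$. Taylor's theorem gives

$$
\log\frac{q_\eta}{q_{\eta'}}\le-v^\top S_\eta+\frac12\Bigl(1+\frac1t\Bigr)|v|^2.
$$

Integrate this against $q_\eta$ over $\{t\ge t_0\}$. As the score has mean zero, the first term equals the integral of $v^\top S_\eta$ over $\{t<t_0\}$. By (A.3), this is at most

$$
14k\sqrt{t_0}\,|v|\le\tfrac k2|v|^2+98kt_0.
$$

The second term contributes at most

$$
\frac{|v|^2}2\Bigl(1+\frac1T+3k\int_{t_0}^T\frac{dt}t\Bigr)=\frac{|v|^2}2\bigl\{1+2k+3k\log(1/\sigma)\bigr\}.
$$

By (A.2), the symbol $\dagger$ contributes at most $3kt_0\log27\le10kt_0$ to the relative entropy. The sum of the three contributions is at most

$$
\frac{|v|^2}2\{1+3k+3k\log(1/\sigma)\}+108kt_0\le2k\log(e/\sigma)|v|^2+54\sigma,
$$

which proves part (3). ∎

### A.4 Entropy contraction

*Proof of Proposition 3.* Assume that $\mathrm{KL}(\mu\|\pi)<\infty$, and put $s=1/(2\beta+1)$. Given $X$, draw $Z\sim K_X$ and $Y\sim\mathcal N(X,sG^{-1})$ independently. When $X\sim\mu$, write $\mu_Y$ for the law of $Y$ and $\mu^y$ for the law of $X$ given $Y=y$. Define $\pi_Y$ and $\pi^y$ in the same way.

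Data processing and the chain rule for $(Y,Z)$ give

$$
\mathrm{KL}(\mu K\|\pi K)\le\mathrm{KL}(\mu_Y\|\pi_Y)+\int\mathrm{KL}(\mu^yK\|\pi^yK)\,\mu_Y(dy). \tag{A.4}
$$

The potential of $\pi^y$ is $U(x)+\|x-y\|_G^2/(2s)$, and its Hessian is at least $(1/s-1)G=2\beta G$. Apply joint convexity over an optimal coupling of $\mu^y$ and $\pi^y$, followed by (F1):

$$
\mathrm{KL}(\mu^yK\|\pi^yK)\le\tfrac\beta2W_G^2(\mu^y,\pi^y)+\gamma\le\tfrac12\mathrm{KL}(\mu^y\|\pi^y)+\gamma.
$$

The chain rule for $(Y,X)$ gives

$$
\int\mathrm{KL}(\mu^y\|\pi^y)\,\mu_Y(dy)=\mathrm{KL}(\mu\|\pi)-\mathrm{KL}(\mu_Y\|\pi_Y).
$$

Substituting into (A.4) and using (F2), we obtain

$$
\mathrm{KL}(\mu K\|\pi K)\le\tfrac12\mathrm{KL}(\mu\|\pi)+\tfrac12\mathrm{KL}(\mu_Y\|\pi_Y)+\gamma
\le\Bigl\{1-\frac s{2(\kappa+s)}\Bigr\}\mathrm{KL}(\mu\|\pi)+\gamma.
$$

Finally, $s/\{2(\kappa+s)\}=1/\{2+2\kappa(2\beta+1)\}$. ∎

### A.5 Mixing time

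*Proof of Theorem 1.* Note that $a\ge2$, and set $\sigma=a^{-22}$. Let $K_x=\bigotimes_iq^{(i),\sigma}_{A_ix}$. Define a kernel $P_\sigma$ that draws $Z\sim K_x$ and then draws a new state from its conditional law given $Z$ under $\pi(dx)K_x(dZ)$.

If no coordinate of $Z$ equals $\dagger$, this conditional law is the Gaussian (5). Proposition 2(1) therefore gives

$$
\mathrm{TV}\{P(x,\cdot),P_\sigma(x,\cdot)\}\le\tfrac32m\sigma\qquad\text{for every }x. \tag{A.5}
$$

Sum Proposition 2(3) over the factors, and use $\sum_iA_i^\top A_i\preceq G$. The kernel $K$ then satisfies the hypothesis of Proposition 3 with

$$
\beta=4k\log(e/\sigma),\qquad\gamma=54m\sigma.
$$

Here $4\le\beta\le96k\log a$, so $2+2\kappa(2\beta+1)\le5\kappa\beta\le480\kappa k\log a$. Put $\lambda=(480\kappa k\log a)^{-1}$. The second step of $P_\sigma$ maps $\pi K$ to $\pi$. Data processing and Proposition 3 thus give

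$$
\mathrm{KL}(\mu P_\sigma\|\pi)\le(1-\lambda)\,\mathrm{KL}(\mu\|\pi)+54m\sigma.
$$

Iterating, and then applying Pinsker's inequality and (A.5), we obtain

$$
\mathrm{TV}(\mu_0P^N,\pi)\le\Bigl(\frac{e^{-\lambda N}R+54m\sigma N}2\Bigr)^{1/2}+\frac32m\sigma N. \tag{A.6}
$$

Take $N=N_*$. Then $\lambda N_*\ge4\log a$, so $e^{-\lambda N_*}R\le Ra^{-4}\le\varepsilon^2/4$. Also $N_*\le2100\kappa k\log^2a$, $m\kappa k\le a^2\varepsilon^2$, and $\log^2a\le a$. Hence

$$
54m\sigma N_*\le113400\,\varepsilon^2a^{-19}\le\varepsilon^2/4. \tag{A.7}
$$

Each term on the right of (A.6) is therefore at most $\varepsilon/2$. Since $\pi P=\pi$, the total variation distance cannot increase after $N_*$ steps.

For $\mu_0=\mathcal N(x^\circ,G^{-1})$, the bounds $-G\preceq\nabla^2U\preceq G$ give

$$
\Bigl\|\nabla\log\frac{d\mu_0}{d\pi}(x)\Bigr\|_{G^{-1}}
=\|\nabla U(x)-G(x-x^\circ)\|_{G^{-1}}
\le\|\nabla U(x^\circ)\|_{G^{-1}}+2\|x-x^\circ\|_G.
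$$

The square of the right side has $\mu_0$-expectation at most $2\|\nabla U(x^\circ)\|_{G^{-1}}^2+8n$. Inequality (2) gives the stated value of $R$. ∎

*Proof of Corollary 1.* Run $N_*$ iterations, and stop with an arbitrary output if some $t_i<a^{-22}T$. By Proposition 2(1) and (A.7), this has probability at most $\varepsilon/2$. Otherwise all weights lie in the stated range.

For each latent update, run $O\{\log(mN_*/\varepsilon)\}$ rejection trials in parallel and keep the first success. With a suitable constant, the probability that any update has no success is at most $\varepsilon/4$. The $N_*+1$ approximate Gaussian draws add at most $\varepsilon/4$. Together with Theorem 1, the total error is at most $2\varepsilon$. Forming all $A_ix$ and $b$ takes work $O(\mathcal S)$ and logarithmic depth per iteration. ∎

### A.6 Parallel sampling on graphs

*Proof of Theorem 2.* Call a quantity *polynomial* if it is bounded by a power of $m\kappa\Lambda/\varepsilon$, with an exponent depending only on $k$.

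The eigenvalues of $L$ lie in $[m^{-2},2m\Lambda]$. For the lower bound, join each vertex to $0$ by a path of length at most $p\le m$ and apply the Cauchy–Schwarz inequality. With $x^\circ=0$, the value of $R$ in Theorem 1 is therefore polynomial. Let $N$ be the iteration count of Theorem 1 for accuracy $\varepsilon/8$. Let $x^{(0)},\dots,x^{(N)}$ be the exact chain, where $x^{(0)}=G^{-1}\sum_eA_e^\top\xi_e$ has law $\mathcal N(0,G^{-1})$.

**Bounds along the exact chain.** By Proposition 2(1), all latent variances in the $N$ iterations are at least

$$
t_{\min}=\frac{\varepsilon T}{12mN},
$$

except with probability $\varepsilon/8$. On this event, every matrix $\Omega$ has polynomial condition number.

By data processing, $\mathrm{KL}(\mu_0P^j\|\pi)\le R$ for every $j$. Applying (F1) to both $\mu_0P^j$ and $\mu_0$ gives

$$
\bigl(\mathbb E\|x^{(j)}\|_G^2\bigr)^{1/2}\le\sqrt n+2\sqrt{2\kappa R}.
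$$

By Markov's inequality and a union bound, $\max_j|x^{(j)}|$ is below a polynomial threshold, except with probability $\varepsilon/8$.

**The implemented chain.** Set

$$
\tau=\frac\varepsilon{8\sqrt{2km\Lambda}},\qquad
\delta=\min\Bigl\{\frac{\varepsilon\tau}4,\ \frac\varepsilon{80Nm\sqrt{2k\Lambda}}\Bigr\}.
$$

Both $1/\tau$ and $1/\delta$ are polynomial. Run Algorithm 1 with logarithmically many parallel trials per latent update. Stop with an arbitrary output if an update has no success or if some $t_e<t_{\min}$.

The initial system and each system (7) split into $k$ systems of the type in (F3). For each one, make logarithmically many independent runs of that solver, cut off at its work and depth bounds, and keep the output with the smallest Euclidean residual. Choosing by residual loses at most a factor of the condition number in Euclidean error.

When the two bounds above hold, a polynomial value of $1/\theta$ therefore gives Euclidean error at most $\delta$ whenever each system has one successful run. We choose the numbers of trials and runs so that all latent updates and solves succeed, except with total probability $\varepsilon/8$. Each iteration has work $\widetilde O(m)$ and depth $\widetilde O(1)$, and $N=\widetilde O(\kappa)$.

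**Coupling.** Write $\widehat x^{(j)}$ for the implemented chain, and use the same normal vectors for both initial draws. Suppose that $|\widehat x^{(j-1)}-x^{(j-1)}|\le\delta$. By Proposition 2(2), the laws of the next latent variables differ in total variation by at most

$$
10m\sqrt{2k\Lambda}\,\delta\le\frac\varepsilon{8N}.
$$

Couple them maximally, and use the same normal vectors in (7). When the latent variables agree, both chains solve the same system, so $|\widehat x^{(j)}-x^{(j)}|\le\delta$ unless one of the exceptional events above occurs. Solver errors thus do not accumulate. By induction, $|\widehat x^{(N)}-x^{(N)}|\le\delta$ with probability at least $1-\varepsilon/2$.

**Output.** Return $\widehat x^{(N)}+\tau\zeta$, with $\zeta\sim\mathcal N(0,I_n)$ independent of everything else. Its law is within $\varepsilon/2+\delta/(2\tau)\le5\varepsilon/8$ of the law of $x^{(N)}+\tau\zeta$. By Theorem 1, the latter is within $\varepsilon/8$ of $\pi*\mathcal N(0,\tau^2I_n)$.

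It remains to compare this convolution with $\pi$. Let $\pi_v$ be the translate of $\pi$ by $v$. Then

$$
\mathrm{KL}(\pi\|\pi_v)+\mathrm{KL}(\pi\|\pi_{-v})=\mathbb E_\pi\{U(x-v)+U(x+v)-2U(x)\}\le\|v\|_G^2.
$$

Pinsker's inequality gives $\mathrm{TV}(\pi,\pi_v)\le\|v\|_G$. Averaging over $v=\tau\zeta$ bounds the remaining distance by

$$
\tau\sqrt{\operatorname{tr}G}\le\tau\sqrt{2km\Lambda}=\varepsilon/8.
$$

The total error is at most $7\varepsilon/8$. ∎
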